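\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\kk}{\Bbbk}
\newcommand{\bu}{\bullet}

\begin{document}

\title{Asymptotic colengths for families of ideals: an inductive approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

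\begin{abstract}
We give a short elementary proof of the theorem of Das and Meng that asymptotic colengths exist for weakly graded families, weakly $p$-families and weakly inverse $p$-families of ideals. It includes Cutkosky's existence theorem for graded families and uses no Okounkov bodies. An induction on the dimension shows that a normalized colength is subadditive on products of ideals, up to a bounded error, and gives a similar estimate for Frobenius powers. The limits then exist by Fekete's lemma or by monotonicity. The volume = multiplicity formulas and the Minkowski inequalities follow from the same estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the growth of $\ell(R/I_n)$ along a sequence of ideals of finite colength in a Noetherian local ring $(R,\fm)$ of dimension $d$. The model case is that of the powers of an $\fm$-primary ideal $I$, where
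\begin{equation}\label{eq:HS}
e(I,R)=\lim_{n\to\infty} d!\,\frac{\ell(R/I^n)}{n^d}
\end{equation}
is the Hilbert--Samuel multiplicity.

For a \emph{graded family}, meaning that $I_mI_n\subset I_{m+n}$, there is usually no Hilbert polynomial, and the convergence of the analogue of \eqref{eq:HS} is a real question. It goes back to Ein, Lazarsfeld and Smith \cite{ELS} and to Musta\c{t}\u{a} \cite{Mus}. Lazarsfeld and Musta\c{t}\u{a} \cite{LM} answered it at closed points of varieties over an algebraically closed field, using Okounkov bodies (see also \cite{KK}). Cutkosky \cite{C14} then proved that the limit exists for all graded families of $\fm$-primary ideals exactly when the nilradical of the completion satisfies $\dim\nil(\hat R)<d$.

\medskip
\textbf{Limits in positive characteristic:} In characteristic $p>0$ one indexes ideals by $q=p^e$. Monsky \cite{Mon} proved the existence of the Hilbert--Kunz multiplicity $e_{HK}(I,R)=\lim \ell(R/I^{[q]})/q^d$, and Tucker \cite{Tuc} that of the $F$-signature. Both are attached to \emph{$p$-families}, for which $I_q^{[p]}\subset I_{pq}$. General $p$-families were treated by Polstra and Tucker \cite{PT} in $F$-finite domains, and by Hern\'andez and Jeffries \cite{HJ} under Cutkosky's hypothesis, with a variant of Okounkov bodies.

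\subsection{Results in the present work}

Das and Meng \cite{DM} extended these theorems to families whose defining containments hold only up to a fixed multiplier. Write $\Min(R)$ for the set of primes $P$ with $\dim R/P=d$, and $R^\circ$ for the complement of their union.

\begin{definition}[\cite{DM}]
A family of ideals $I_\bu$, indexed by the positive integers in (1) and by the powers of $p=\operatorname{char}R$ in (2) and (3), is called
\begin{enumerate}
\item a \emph{weakly graded family} if some $c\in R^\circ$ satisfies $cI_mI_n\subset I_{m+n}$ for all $m,n$;
\item a \emph{weakly $p$-family} if some $c\in R^\circ$ satisfies $cI_q^{[p]}\subset I_{pq}$ for all $q$;
\item a \emph{weakly inverse $p$-family} if some $c\in R^\circ$ satisfies $cI_{pq}\subset I_q^{[p]}$ for all $q$.
\end{enumerate}
It is \emph{bounded below linearly} (BBL) if, for some integer $b\geqslant1$, we have $\fm^{bn}\subset I_n$ for every index $n$.
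\end{definition}

\begin{setup}\label{setup}
$(R,\fm)$ is a Noetherian local ring of dimension $d\geqslant 1$ with $\dim\nil(\hat R)<d$.
\end{setup}

In dimension zero the condition on the nilradical leaves only fields, whose sole $\fm$-primary ideal is zero, so we omit that case. Our purpose is to give a simple proof of the main theorem of Das and Meng \cite[Theorem A]{DM}.

\begin{headthm}\label{A}
Adopt Setup \ref{setup}.
\begin{enumerate}
\item[\rm(a)] If $I_\bu$ is a BBL weakly graded family, then $\displaystyle\lim_{n\to\infty}\ell(R/I_n)/n^d$ exists.
\item[\rm(b)] If $R$ has characteristic $p$ and $I_\bu$ is a BBL weakly $p$-family or a BBL weakly inverse $p$-family, then $\displaystyle\lim_{q\to\infty}\ell(R/I_q)/q^d$ exists.
\end{enumerate}
\end{headthm}

For weakly inverse $p$-families, \cite[Theorem A]{DM} also requires $R$ to be $F$-finite with perfect residue field. We do not need this.

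The proof in \cite{DM} uses a valuation with value group $\mathbb Z^d$ that is linearly comparable to the $\fm$-adic order, an approximation theorem for semigroups from \cite{KK}, and an analysis of limiting regions in a cone. Sarkar \cite{Sar} gave a much shorter argument for weakly graded families and weakly $p$-families. It applies \cite[Theorem 6.1]{C14} and \cite[Theorem 1.2]{HJ} to the family $\{cI_n\}$, and so it still depends on those valuations and on convex geometry. Recently Cutkosky \cite{C26} proved the existence of $\lim e(I_n,R)/n^d$ for graded families by intersection theory, without Okounkov bodies. For the limit of the colengths he quotes \cite{C14}.

We use none of these existence theorems. Instead we prove two inequalities about individual ideals.

\begin{definition}
Fix a finite set $X$ that generates an $\fm$-primary ideal. For an integer $n\geqslant1$, an ideal $I\subset R$ (possibly $R$ itself) \emph{has level $n$} if $x^n\in I$ for all $x\in X$. In that case we put
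\[
\lambda_n(I)=\frac{\ell(R/I)}{n^{d-1}}.
\]
\end{definition}

\begin{headthm}\label{B}
Adopt Setup \ref{setup}. There is a constant $C$, depending only on $R$ and $X$, with the following properties.
\begin{enumerate}
\item[\rm(a)] If $I$ has level $m$ and $J$ has level $n$, then
\[
\lambda_{m+n}(IJ)\leqslant\lambda_m(I)+\lambda_n(J)+C.
\]
\item[\rm(b)] If $R$ has characteristic $p$ and $I$ has level $n$, then
\[
\bigl|\lambda_{pn}(I^{[p]})-p\lambda_n(I)\bigr|\leqslant C.
\]
\end{enumerate}
\end{headthm}

For a weakly graded family, (a) makes $\ell(R/I_n)/n^{d-1}$ subadditive up to a constant, and Fekete's lemma gives the limit.

The idea behind Theorem \ref{B} is to write $\ell(R/I)$ as the sum of the colengths of the ideals $I:x^j$ modulo $x$, and to induct on $d$ using $(I:x^i)(J:x^j)\subset IJ:x^{i+j}$. The obstacle is that $R/xR$ need not satisfy the condition on the nilradical. Lemma \ref{slice} removes it: when $R$ is normal, $R/xR$ can be traded for finitely many domains, and the errors telescope. Beyond basic commutative algebra and Cohen's structure theorem, the only algebraic input is that a complete local domain has finite normalization.

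\begin{remark}
Several ingredients come from earlier work.
\begin{enumerate}
\item The filtration by the ideals $I:x^j$ is a familiar tool in the study of Lech's inequality \cite{HMQS}. Chen and Liu \cite{CL} combine it with Bertini theorems to induct on the dimension. Integrating an inequality over slices is borrowed from the inductive proofs of the Brunn--Minkowski inequality, and slices of Okounkov bodies appear in \cite{LM}.
\item Theorem \ref{B}(a) is a linearized form, with an error term, of the inequality $\ell(R/IJ)^{1/d}\leqslant\ell(R/I)^{1/d}+\ell(R/J)^{1/d}$. Li, Luo, Song and Zeng \cite{LLSZ} proved the latter in polynomial rings by passing to initial ideals.
\item For $F$-finite domains, Theorem \ref{B}(b) and its use in proving convergence are essentially known; see \cite{Mon}, \cite[Section 3]{Tuc}, \cite[Theorem 4.3]{PT} and the alternative proof in \cite[Section 8]{DM}.
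\end{enumerate}
To our knowledge, Lemma \ref{slice} and the resulting proof of Theorem \ref{A} are new.
\end{remark}

\subsection{Applications}

Theorem \ref{B} also gives short proofs of \cite[Theorems C and D]{DM}. We do not revisit the positivity criterion of \cite{DM}, or its description of the limits as Euclidean volumes.

\medskip
\textbf{Volume = Multiplicity formula:} For graded families this formula was developed in \cite{ELS,Mus,LM,C15b}, and for $p$-families it is due to Das \cite{Das}.

\begin{headthm}\label{C}
In the situations of Theorem \ref{A}{\rm(a)} and {\rm(b)}, respectively,
\[
\lim_{n\to\infty}d!\,\frac{\ell(R/I_n)}{n^d}=\lim_{n\to\infty}\frac{e(I_n,R)}{n^d}
\qquad\text{and}\qquad
\lim_{q\to\infty}\frac{\ell(R/I_q)}{q^d}=\lim_{q\to\infty}\frac{e_{HK}(I_q,R)}{q^d}.
\]
\end{headthm}

\textbf{Minkowski inequality:} The inequality of Teissier \cite{Tei} and of Rees and Sharp \cite{RS} was extended to graded families in \cite{Mus,C15a} and to $p$-families in \cite{HJ}.

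\begin{headthm}\label{D}
Let $I_\bu$ and $J_\bu$ be families as in Theorem \ref{A}, both of the same one of the three types. Then $I_\bu J_\bu$ is a BBL family of that type and, with $n$ running over the index set,
\[
\Bigl(\lim_{n\to\infty}\frac{\ell(R/I_nJ_n)}{n^d}\Bigr)^{1/d}\leqslant
\Bigl(\lim_{n\to\infty}\frac{\ell(R/I_n)}{n^d}\Bigr)^{1/d}+
\Bigl(\lim_{n\to\infty}\frac{\ell(R/J_n)}{n^d}\Bigr)^{1/d}.
\]
\end{headthm}

\textbf{Outline.} Section \ref{s2} collects standard length estimates, and Section \ref{s3} proves the slicing formula. Theorem \ref{B} is proved in Section \ref{s4} and Theorem \ref{A} in Section \ref{s5}. Section \ref{s6} contains the two applications.

\section{Conventions and basic estimates}\label{s2}

\subsection{Levels}

If $I$ has level $n$, then so does every ideal containing $I$, and $I$ also has every larger level. A product of ideals of levels $m$ and $n$ has level $m+n$. In characteristic $p$, if $I$ has level $n$, then $I^{[p]}$ has level $pn$.

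We will pass from $R$ to local $R$-algebras $S$ in which $\fm S$ is primary to the maximal ideal. For ideals of $S$, levels refer to the image of $X$, and $\lambda_n$ is computed with the length over $S$ and the dimension of $S$. Extension of ideals preserves levels.

The constants implied by $O(\cdot)$ may depend on the ring, on $X$, and on modules or elements that have been fixed. \emph{They never depend on the varying ideals or on their levels.}

\subsection{Errors of lower order}

The next lemma is standard in Hilbert--Kunz theory \cite{Mon,Tuc}.

\begin{lemma}\label{basic}
Let $R$ be a Noetherian local ring of dimension $d\geqslant1$. Fix finitely generated modules $M,N$ and an element $c\in R^\circ$. For ideals $I,J$ of level $n$ we have:
\begin{enumerate}
\item $\ell(M/IM)=O(n^{\dim M})$;
\item if $M_P\cong N_P$ for all $P\in\Min(R)$, then $\ell(M/IM)=\ell(N/IN)+O(n^{d-1})$;
\item if $cJ\subset I$, then $\ell(R/I)\leqslant\ell(R/J)+O(n^{d-1})$.
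\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(X)^{|X|n}\subset I$, so the Hilbert--Samuel polynomial of $M$ gives the bound.

(2) The localization of $R$ at $R^\circ$ is the Artinian ring $\prod_{P\in\Min(R)}R_P$, over which $M$ and $N$ become isomorphic. Clearing denominators gives a map $M\to N$ whose cokernel $E$ has dimension less than $d$. Hence $\ell(N/IN)\leqslant\ell(M/IM)+\ell(E/IE)$. Now use (1) and symmetry.

(3) Use the exact sequence $R/J\xrightarrow{\,c\,}R/I\to R/(I+cR)\to0$ and apply (1) to $R/cR$.
\end{proof}

\subsection{Two classical theorems}

We will quote the following facts.

\begin{theorem}[Nagata; see {\cite[Theorem 4.3.4]{HS}}]\label{nagata}
The normalization of a complete Noetherian local domain is module-finite over it, and is again a complete Noetherian local domain.
\end{theorem}

\begin{lemma}[Fekete's lemma]
If $b_n\geqslant0$ and $b_{m+n}\leqslant b_m+b_n$ for all $m,n\geqslant1$, then $b_n/n$ converges to $\inf_n b_n/n$.
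\end{lemma}

\section{Colon ideals and a slicing formula}\label{s3}

In this section we express a colength in dimension $d$ through colengths in domains of dimension $d-1$. This is the key step of the paper.

\begin{lemma}[Slicing formula]\label{slice}
Let $R$ be a normal Noetherian local domain of dimension $d\geqslant2$, and fix $0\neq x\in X$. There are primes $P_1,\dots,P_s$, not necessarily distinct, such that each $R_i=R/P_i$ has dimension $d-1$ and, for all $n$ and all ideals $I$ of level $n$,
\begin{equation}\label{eq:slice}
\ell(R/I)=\sum_{i=1}^s\sum_{j=0}^{n-1}\ell\bigl(R_i/(I:x^j)R_i\bigr)+O(n^{d-1}).
\end{equation}
\end{lemma}

\begin{proof}
Put $K_j=I:x^j$; all these ideals have level $n$. Since $x^n\in I$ and
\[
(I+x^jR)/(I+x^{j+1}R)\cong R/(K_j+xR),
\]
we have $\ell(R/I)=\sum_{j=0}^{n-1}\ell(R/(K_j+xR))$.

Fix a prime filtration of $R/xR$, independent of $I$. This is a finite chain of ideals from $xR$ to $R$ in which each step has the form $\fa\subset\fa+yR$ with $P=\fa:y$ prime. Add $K_j$ to every ideal of the chain. The quotient at this step becomes $R/L_j$, where
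\[
L_j=(K_j+\fa):y\ \supset\ K_j+P.
\]
Thus $\ell(R/I)$ is the sum, over the steps, of the contributions $\sum_{j=0}^{n-1}\ell(R/L_j)$.

Consider one step, and put $h_j=\ell(R/(K_j+P))$. As $x\in\fa\subset P$, we have $\dim R/P\leqslant d-1$. If $\dim R/P\leqslant d-2$, then $\ell(R/L_j)\leqslant h_j=O(n^{d-2})$ by Lemma \ref{basic}(1), and the step contributes $O(n^{d-1})$.

Suppose that $\dim R/P=d-1$. Then $P$ has height one, so $R_P$ is a discrete valuation ring. Since $\fa:y=P$, we have $y\notin\fa R_P$, and therefore $\fa R_P\subset yR_P$. Fix $w\in R\setminus P$ with $w\fa\subset yR$. Then $(w/y)\fa$ lies in $R$, and hence in $\fa:y=P$. We claim that
\begin{equation}\label{eq:key}
wL_j\subset K_{j+1}+P.
\end{equation}
Indeed, let $r\in L_j$, so that $ry+a\in K_j$ for some $a\in\fa$. Multiplying by $wx/y\in R$ gives
\[
x\,(wr+wa/y)\in K_j .
\]
So $wr+wa/y\in K_{j+1}$. As $wa/y\in P$, the claim follows.

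By \eqref{eq:key} and Lemma \ref{basic}(3) in the domain $R/P$, we have, uniformly in $j$,
\[
h_{j+1}-O(n^{d-2})\leqslant\ell(R/L_j)\leqslant h_j .
\]
Sum over $0\leqslant j<n$. Since $\sum_j(h_j-h_{j+1})\leqslant h_0=O(n^{d-1})$, the step contributes $\sum_{j=0}^{n-1}h_j+O(n^{d-1})$. Taking for $P_1,\dots,P_s$ the primes of the steps with $\dim R/P=d-1$ gives \eqref{eq:slice}.
\end{proof}

After division by $n^{d-1}$, the inner sums in \eqref{eq:slice} become integrals of step functions:
\begin{equation}\label{eq:int}
\lambda_n(I)=\sum_{i=1}^s\int_0^1\lambda_n\bigl((I:x^{\lfloor tn\rfloor})R_i\bigr)\,dt+O(1).
\end{equation}
Here, by our convention, $\lambda_n$ on $R_i$ is the colength divided by $n^{d-2}$.

\section{Estimates for products and Frobenius powers}\label{s4}

In this section we prove Theorem \ref{B}, which is the combination of Propositions \ref{upper} and \ref{lower}.

\subsection{Reduction to the normal domain case}

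We follow the usual passage to complete domains \cite{C14,HJ,DM}, and normalize as well.

\begin{lemma}\label{reduce}
Adopt Setup \ref{setup}. There are complete normal local domains $S_1,\dots,S_r$ of dimension $d$, module-finite over $\hat R$, and positive integers $f_1,\dots,f_r$, such that for ideals $I$ of level $n$,
\[
\lambda_n(I)=\sum_{i=1}^r f_i\,\lambda_n(IS_i)+O(1).
\]
\end{lemma}

\begin{proof}
Completion preserves colengths, so let $R=\hat R$. Let the $S_i$ be the normalizations of the rings $R/P$ with $P\in\Min(R)$, as in Theorem \ref{nagata}, and let $f_i$ be the degree of the residue field of $S_i$ over that of $R$. The condition on the nilradical says that $R_P$ is a field for each $P\in\Min(R)$. Hence Lemma \ref{basic}(2) applies to the modules $R$ and $\bigoplus_iS_i$.
\end{proof}

Products and Frobenius powers commute with extension of ideals. So each inequality in the next two propositions holds for $R$ as soon as it holds for all the $S_i$.

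\subsection{The upper estimates}

Both come from one induction.

\begin{proposition}\label{upper}
Adopt Setup \ref{setup}.
\begin{enumerate}
\item For $I$ of level $m$ and $J$ of level $n$, we have $\lambda_{m+n}(IJ)\leqslant\lambda_m(I)+\lambda_n(J)+O(1)$.
\item In characteristic $p$, for $I$ of level $n$, we have $\lambda_{pn}(I^{[p]})\leqslant p\lambda_n(I)+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $d$. By Lemma \ref{reduce} we may assume that $R$ is a complete normal domain. If $d=1$, then $R$ is a discrete valuation ring and $\lambda_n(I)=\ell(R/I)$, so both statements are equalities with no error term.

Let $d\geqslant2$, and take $x$ and $R_1,\dots,R_s$ as in Lemma \ref{slice}. The $R_i$ are complete domains of dimension $d-1$, so the proposition holds for them. For $0\leqslant t\leqslant1$ we have
\[
(I:x^{\lfloor tm\rfloor})(J:x^{\lfloor tn\rfloor})\subset IJ:x^{\lfloor t(m+n)\rfloor}.
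\]
Hence, with an error bounded independently of $t$,
\[
\lambda_{m+n}\bigl((IJ:x^{\lfloor t(m+n)\rfloor})R_i\bigr)\leqslant
\lambda_m\bigl((I:x^{\lfloor tm\rfloor})R_i\bigr)+\lambda_n\bigl((J:x^{\lfloor tn\rfloor})R_i\bigr)+O(1).
\]
Integrate over $t$ and sum over $i$. By \eqref{eq:int}, the result is (1).

For (2), the containment $(I:x^{\lfloor tn\rfloor})^{[p]}\subset I^{[p]}:x^{\lfloor tpn\rfloor}$ gives
\[
\lambda_{pn}\bigl((I^{[p]}:x^{\lfloor tpn\rfloor})R_i\bigr)\leqslant p\,\lambda_n\bigl((I:x^{\lfloor tn\rfloor})R_i\bigr)+O(1),
\]
and we integrate and sum in the same way.
\end{proof}

\subsection{The lower estimate for Frobenius powers}

In the proof of Theorem \ref{A}, this estimate is used only for weakly inverse $p$-families. When the residue field is perfect, as in \cite[Theorem A]{DM}, it follows from Monsky's argument \cite{Mon}. The last paragraph of the proof serves only to remove that hypothesis.

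\begin{proposition}\label{lower}
Adopt Setup \ref{setup}, with $R$ of characteristic $p$. For ideals $I$ of level $n$, we have $p\lambda_n(I)\leqslant\lambda_{pn}(I^{[p]})+O(1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{reduce} we may assume that $R$ is a complete domain; this replaces the residue field $\kk$ by a finite extension. By Cohen's structure theorem, $R$ is finite over a subring $A=\kk[[z_1,\dots,z_d]]$. Put $A'=A^{1/p}$ and $R'=R^{1/p}$. The $p$-th power map identifies $A'\subset R'$ with $A\subset R$, and $IR'$ with $I^{[p]}$. So $\rank_{A'}R'=\rank_AR$, and we must show that
\[
p^d\,\ell(R/I)\leqslant\ell_{R'}(R'/IR')+O(n^{d-1}).
\]
If $\kk$ is perfect, then $A'$ is free of rank $p^d$ over $A$. So $R'$ is finite of rank $p^d$ over $R$, with the same residue field. Lemma \ref{basic}(2), applied to $R'$ and $R^{\oplus p^d}$, finishes the proof.

For arbitrary $\kk$, the ring $A'=\kk^{1/p}[[z_1^{1/p},\dots,z_d^{1/p}]]$ is still flat over $A$, with closed fiber of length $p^d$. Let $T=A'\otimes_AR$, and let $B=T/Q$ be the image of the multiplication map $T\to R'$. Every $p$-th power in $T$ lies in $R$, so $T$ is local and $Q$ is its only minimal prime. The rings $T$, $B$ and $R'$ are finite over $A'$, of dimension $d$ and with residue field $\kk^{1/p}$, so lengths over them agree. By flatness, $\ell(T/IT)=p^d\ell(R/I)$. A prime filtration of $T$ has some number $g$ of factors $B$, and its other factors have dimension less than $d$. Taking ranks over $A'$ gives $g\rank_{A'}B=\rank_AR=\rank_{A'}R'$, that is, $g=\rank_BR'$. Lemma \ref{basic}(1) over $T$ and Lemma \ref{basic}(2) over $B$ now give
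\[
p^d\ell(R/I)=\ell(T/IT)\leqslant g\,\ell(B/IB)+O(n^{d-1})=\ell(R'/IR')+O(n^{d-1}).\qedhere
\]
\end{proof}

\section{Proof of the convergence for the three types of families}\label{s5}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $b$ with $\fm^{bn}\subset I_n$ for every index $n$, and let $X$ generate $\fm^b$. Then $I_n$ has level $n$. Put $a_n=\lambda_n(I_n)$. The sequence $a_n/n=\ell(R/I_n)/n^d$ is bounded by Lemma \ref{basic}(1), and we must show that it converges. Below, $C\geqslant0$ is a sufficiently large constant.

\emph{Weakly graded families.} Both $I_mI_n$ and $I_{m+n}$ have level $m+n$. By Lemma \ref{basic}(3) and Proposition \ref{upper}(1),
\[
a_{m+n}\leqslant\lambda_{m+n}(I_mI_n)+O(1)\leqslant a_m+a_n+C.
\]
So $a_n+C$ is subadditive, and $a_n/n$ converges by Fekete's lemma.

\emph{Weakly $p$-families.} Both $I_q^{[p]}$ and $I_{pq}$ have level $pq$. By Lemma \ref{basic}(3) and Proposition \ref{upper}(2),
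\[
a_{pq}\leqslant\lambda_{pq}(I_q^{[p]})+O(1)\leqslant pa_q+C.
\]
As $p\geqslant2$, the bounded sequence $(a_q+C)/q$ is nonincreasing. Hence $a_q/q$ converges.

\emph{Weakly inverse $p$-families.} By Proposition \ref{lower} and Lemma \ref{basic}(3),
\[
pa_q\leqslant\lambda_{pq}(I_q^{[p]})+O(1)\leqslant a_{pq}+C.
\]
So the bounded sequence $(a_q-C)/q$ is nondecreasing, and again $a_q/q$ converges.
\end{proof}

\section{Volume = Multiplicity formula and Minkowski inequality}\label{s6}

As in Section \ref{s5}, we choose $X$ so that the $n$-th ideal of each given family has level $n$.

\subsection{Volume = multiplicity formula}

We apply Theorem \ref{B} to the ordinary or Frobenius powers of one member of the family.

\begin{proof}[Proof of Theorem \ref{C}]
Let $I_\bu$ be weakly graded with multiplier $c$, and let $\alpha=\lim\ell(R/I_n)/n^d$. For $k\geqslant 1$, the ideals $I_{kn}:c^j$ with $0\leqslant j\leqslant k$ have level $kn$, and the last one contains $I_n^k$. Applying Lemma \ref{basic}(3) to consecutive ones gives the first inequality below, and iterating Theorem \ref{B}(a) gives the second:
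\[
\lambda_{kn}(I_{kn})-kC\leqslant\lambda_{kn}(I_n^k)\leqslant k\lambda_n(I_n)+kC.
\]
Here $C$ is independent of $k$ and $n$. Divide by $kn$ and let $k\to\infty$ to get
\[
\alpha-\frac Cn\leqslant\frac{e(I_n,R)}{d!\,n^d}\leqslant\frac{\ell(R/I_n)}{n^d}+\frac Cn .
\]
Letting $n\to\infty$ proves the first formula.

In characteristic $p$, Theorem \ref{B}(b) for the ideal $I_q^{[p^e]}$, which has level $p^eq$, reads
\[
\left|\frac{\ell(R/I_q^{[p^{e+1}]})}{(p^{e+1}q)^d}-\frac{\ell(R/I_q^{[p^e]})}{(p^eq)^d}\right|\leqslant\frac{C}{p^{e+1}q}.
\]
Summing over $e\geqslant0$ gives $|e_{HK}(I_q,R)-\ell(R/I_q)|/q^d\leqslant C/q$, which proves the second formula.
\end{proof}

\subsection{Minkowski inequality}

Here we use the freedom to raise the level of an ideal.

\begin{proof}[Proof of Theorem \ref{D}]
The family $I_\bu J_\bu$ is BBL, and the product of the two multipliers is a multiplier for it. Let $\alpha,\beta,\gamma$ be the limits that Theorem \ref{A} attaches to $I_\bu$, $J_\bu$ and $I_\bu J_\bu$. For positive integers $u$ and $v$, the ideals $I_n$ and $J_n$ have levels $un$ and $vn$. Apply Theorem \ref{B}(a) with these levels, divide by $n$, and let $n\to\infty$:
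\[
\frac{\gamma}{(u+v)^{d-1}}\leqslant\frac{\alpha}{u^{d-1}}+\frac{\beta}{v^{d-1}}.
\]
By homogeneity and continuity this holds for all real $u,v>0$. If $u>\alpha^{1/d}$ and $v>\beta^{1/d}$, the right side is at most $u+v$, so $\gamma^{1/d}\leqslant u+v$. Therefore $\gamma^{1/d}\leqslant\alpha^{1/d}+\beta^{1/d}$.
\end{proof}

\end{document}
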